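\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\id}{\mathrm{id}}
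\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator*{\colim}{colim}

\title{Products of additive $C^*$-categories\\ in equivariant $KK$- and $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for a countable group $G$ the equivariant $KK$- and $E$-theory functors preserve the products of arbitrary small families of additive $C^*$-categories with $G$-action. We deduce that they preserve the limits of towers of stabilized $C^*$-algebras with surjective (for $KK$-theory, semisplit) structure maps. We further show that a finitary homological functor preserves products of additive $C^*$-categories if and only if, on these categories, it is corepresented by a compact object of $E$-theory.
\end{abstract}

\tableofcontents

\section{Introduction}

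The purpose of this paper is to prove a product theorem for additive $C^*$-categories in bivariant $K$-theory, for index sets of any cardinality and in the presence of a group action. We also characterize the finitary homological functors for which such a theorem holds.

The starting point is a theorem of Bunke and Engel \cite[Thm.~15.7]{BE}: topological $K$-theory preserves the products of small families of additive unital $C^*$-categories. Two bivariant results have been obtained since. Mart\'inez \cite{Mar} showed that $KK(A,-)$ preserves countable products of separable, unital, simple, purely infinite $C^*$-algebras if $A$ satisfies the universal coefficient theorem. Bunke and D\"unzinger \cite[Thm.~1.2]{BD26} showed that the non-equivariant $KK$- and $E$-theory functors preserve countable products of stable $C^*$-algebras. The latter is the closest earlier result known to us.

Let $G$ be a countable discrete group. Our main result is Theorem~\ref{thm:main}. It states that for every small family $(\bC_i)_{i\in I}$ of weakly additive $C^*$-categories with $G$-action the morphisms
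\[
\kk^G\Big(\prod_{i\in I}\bC_i\Big)\to\prod_{i\in I}\kk^G(\bC_i)\,,\qquad
\ee^G\Big(\prod_{i\in I}\bC_i\Big)\to\prod_{i\in I}\ee^G(\bC_i)
\]
are equivalences. Equivalently, for every separable $G$-$C^*$-algebra $A$ we have
\[
KK^G_*\Big(A,\prod_{i\in I}\bC_i\Big)\cong\prod_{i\in I}KK^G_*(A,\bC_i)\,,
\]
and likewise for $E^G_*$. There is no condition on $I$, on the actions, or on $A$ beyond separability. The categories may be non-unital. Weakly additive categories include additive categories, stable $C^*$-algebras and unital purely infinite simple $C^*$-algebras. So the theorem contains the three results above, the first of them being the case $G=\{1\}$, $A=\C$. Some additivity is needed, since $K_0(\prod_\N\C)$ consists only of the bounded sequences of integers.

The sections are arranged as follows. Section~\ref{sec:prelim} collects the facts about $KK^G$ and $E^G$ which we use.

In Section~\ref{sec:alg} we treat stabilized $C^*$-algebras. The proof in \cite{BD26}, which follows an argument of Ramzi, Sosnilo and Winges for localizing motives \cite{RSW}, applies a universal property to the stabilized product functor. It needs this functor to preserve $\aleph_1$-filtered colimits, and this is where countability enters. We share the idea of exploiting the formal properties of the stabilized product. But the only thing we extract from them is homotopy invariance, by a theorem of Higson \cite{Hig} which has no continuity hypothesis. This takes the place of the Lipschitz estimates in \cite[Sec.~15]{BE}. The rest is an argument with cycles. In Section~\ref{sec:cat} we pass to $C^*$-categories.

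In Section~\ref{sec:tower} we show by an Eilenberg swindle that the two functors preserve limits of towers (Theorem~\ref{thm:tower}). This yields Milnor sequences in the second variable.

In \cite{BE} the preservation of products is regarded as a special feature of $K$-theory among the homological functors. Section~\ref{sec:hom} makes this precise. By Theorem~\ref{thm:class}, a finitary homological functor with values in spectra has this feature exactly if, on additive categories, it is corepresented by a compact object of $E$-theory. Corollary~\ref{cor:KK} is a similar axiomatic description of the functors $\KK^G(P,-)$. For the latter, countable products would not suffice (Example~\ref{ex:count}). We do not determine the compact objects of $E$-theory themselves; see Remark~\ref{rem:open}.

\section{Equivariant $KK$- and $E$-theory}\label{sec:prelim}

In this section we fix notation and recall known results in the form in which they will be applied.

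A $G$-algebra is a $C^*$-algebra with an action of $G$. It need not be unital or separable. Homomorphisms are equivariant and tensor products are minimal. We put $\K:=K(\ell^2)$, with the trivial action, and $\K_G:=K(\ell^2(G)\otimes\ell^2)$.

Throughout, $t$ denotes either of the functors $\kk^G$ from \cite{BEL} and $\ee^G$ from \cite{BD24}. Its target $\T$ is the presentable stable $\infty$-category $\KK^G$ or $\EE^G$. We write $\T_n(A,B):=\pi_n\map_\T(t(A),t(B))$. A homomorphism inverted by $t$ is a $t$-equivalence. For $\ee^G$ we call every surjection admissible. For $\kk^G$ a surjection is admissible if it has an equivariant completely positive contractive section. We put $\lambda:=\aleph_0$ for $\kk^G$ and $\lambda:=\aleph_1$ for $\ee^G$. The following facts are taken from \cite{BEL,BD24}.
\begin{enumerate}
\item The functor $t$ is homotopy invariant. It sends exact sequences with admissible quotient map to fibre sequences.
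\item The functor $t$ is s-finitary: $t(B)\simeq\colim_{B'}t(B')$, where $B'$ runs over the separable invariant subalgebras of $B$.
\item The $\lambda$-compact objects of $\T$ are the objects $t(A)$ with $A$ separable. Every object of $\T$ is a $\lambda$-filtered colimit of such objects.
\item On separable algebras $\T_0$ is the classical theory of \cite{Kas} or \cite{GHT}, respectively. In particular it is invariant under equivariant Morita equivalence.
\end{enumerate}
Hence $\T_n(A,B)\cong\colim_{B'}\T_n(A,B')$ for separable $A$, and the functors $\pi_0\map_\T(t(A),-)$ for separable $A$ jointly detect equivalences.

Let $R$ be a $G$-algebra and $B$ be an invariant, full, hereditary subalgebra.

\begin{lem}\label{lem:morita}
The inclusion $B\to R$ is a $t$-equivalence.
\end{lem}

\begin{proof}
For separable $R$ the inclusion is represented by the imprimitivity bimodule $\overline{BR}$, so it is an equivalence. In general, let $R_0$ be a separable invariant subalgebra of $R$. Since $B$ is full, we can choose separable invariant subalgebras $R_0\subseteq R_1\subseteq\cdots$ such that $R_n$ lies in the closed span of $R_{n+1}(B\cap R_{n+1})R_{n+1}$. Then $R':=\overline{\bigcup_n R_n}$ is separable, and $B\cap R'$ is full and hereditary in $R'$. So the subalgebras $R'$ with these properties are cofinal among the separable invariant subalgebras of $R$, and the algebras $B\cap R'$ are cofinal among those of $B$. The assertion follows since $t$ is s-finitary.
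\end{proof}

In particular $B\otimes K(H)\to B\otimes K(H')$ is a $t$-equivalence for every inclusion $0\neq H\subseteq H'$ of $G$-Hilbert spaces.

Let $\varphi,\psi\colon A\to B$ be homomorphisms, and let $v,w$ be invariant isometries in the multiplier algebra $M(B)$ with $v^*w=0$.

\begin{lem}\label{lem:sum}
We have $t(v\varphi v^*+w\psi w^*)\simeq t(\varphi)+t(\psi)$.
\end{lem}

\begin{proof}
Conjugation with the column $(\cos s,\,v\sin s)^{\mathrm{tr}}$ is a homotopy in $M_2(B)$ from $b\mapsto\mathrm{diag}(b,0)$ to $b\mapsto\mathrm{diag}(0,vbv^*)$. The two corner inclusions are homotopic $t$-equivalences. So conjugation with $v$ induces the identity of $t(B)$, and the same holds for $w$. Hence $(b,b')\mapsto vbv^*+wb'w^*$ induces the addition $t(B\oplus B)\simeq t(B)\oplus t(B)\to t(B)$.
\end{proof}

We now describe cycles for both theories in a common notation. Let $D$ be a $G$-algebra. We define functors $\fT,\fA$, natural homomorphisms
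\[
\fA D\xleftarrow{\ \pi\ }\fT D\xrightarrow{\ \epsilon\ }D\,,
\]
a $G$-algebra $W$, and a class of standard algebras.
\begin{enumerate}
\item For $\ee^G$ we set $\fT D:=C_b([0,\infty),D)$ and $\fA D:=\fT D/C_0([0,\infty),D)$. The map $\pi$ is the projection and $\epsilon$ is the evaluation at $0$. We set $W:=C_0(\R)\otimes\K_G$. The standard algebras are the algebras $A_0\otimes W$ with $A_0$ separable.
\item For $\kk^G$ we set $\fT D:=\fA D:=D$, $\pi:=\epsilon:=\id$ and $W:=\K_G$. The standard algebras are the algebras $q(K(\ell^2(G))\otimes A_0)$ with $A_0$ separable, where $q$ is Cuntz's construction.
\end{enumerate}
In both cases $t(\pi)$ is an equivalence, since $\pi$ is admissible with contractible kernel. Every separable $G$-algebra is equivalent in $\T$ to a standard one, by Bott periodicity or by \cite{Mey}, respectively. A cycle from $A$ to $D$ is a homomorphism $\varphi\colon A\to\fA D$. Its class is
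\[
\langle\varphi\rangle:=t(\epsilon)\circ t(\pi)^{-1}\circ t(\varphi)\in\T_0(A,D)\,.
\]

Let $A$ be a standard algebra and $D$ be any $G$-algebra.

\begin{prop}\label{prop:cycles}
Every element of $\T_0(A,D\otimes W)$ is the class of a cycle $\varphi$. If $\langle\varphi\rangle=0$, then there is a cycle $\Psi$ from $A$ to $C([0,1])\otimes D\otimes W$ with $\fA(\ev_0)\Psi=0$ and $\fA(\ev_1)\Psi=\varphi$.
\end{prop}

\begin{proof}
For separable $D$ it is known that the homotopy classes of cycles from $A$ to $D\otimes W$ are in bijection with $\T_0(A,D\otimes W)$. For $\kk^G$ this is Meyer's equivariant Cuntz picture \cite{Mey}. For $\ee^G$ it is \cite[Thm.~2.16 and Ch.~6]{GHT}.

In the second case we must check that $\langle\varphi\rangle$ is the usual class of the asymptotic morphism $\varphi$. Consider the separable pull-back
\[
Q:=\{(a,f)\in A\oplus\fT(D\otimes W)\mid\varphi(a)=\pi(f)\}\,.
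\]
The projection $Q\to A$ is an $\ee^G$-equivalence. Its composition with $\varphi$ is the asymptotic morphism $(a,f)\mapsto f(\tau)$, where $\tau\in[0,\infty)$. The formula $f(s\tau)$ for $s\in[0,1]$ gives a homotopy to the homomorphism $(a,f)\mapsto f(0)$. So both classes have the same restriction to $Q$, and they agree.

For general $D$ the subalgebras $D'\otimes W$, with $D'$ separable and invariant, are cofinal among the separable invariant subalgebras of $D\otimes W$. Every cycle takes values in one of the closed subalgebras $\fA(D'\otimes W)$, as one sees by lifting a countable dense subset of its image to $\fT(D\otimes W)$. Both assertions now follow from $\T_0(A,D\otimes W)\cong\colim_{D'}\T_0(A,D'\otimes W)$.
\end{proof}

\section{Products of stabilized $C^*$-algebras}\label{sec:alg}

This section leads up to Theorem~\ref{thm:alg}, the product theorem for algebras of the form $B\otimes\K$.

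Let $B=(B_i)_{i\in I}$ be a small family of $G$-algebras. We set
\[
\Pi(B):=\prod_{i\in I}(B_i\otimes\K)\,,
\]
where the product consists of the bounded families. We write $B\otimes D$ for the family $(B_i\otimes D)_{i\in I}$, and we reorder tensor factors tacitly. A product of exact sequences is exact, because elements of a quotient have lifts of the same norm. A product of admissible surjections is admissible. A bounded family of multipliers is a multiplier of the product.

Let $H'$ be a $G$-Hilbert space of any dimension, and let $H$ be an infinite-dimensional closed invariant subspace.

\begin{lem}\label{lem:stab}
The inclusion $\prod_i(B_i\otimes K(H))\to\prod_i(B_i\otimes K(H'))$ is a $t$-equivalence.
\end{lem}

\begin{proof}
Let $R$ be the target and $p$ be the invariant multiplier given by the projection onto $H$. The domain is $pRp$. Consider $r=(r_i)_i$ in $R$. For every $i$ there is a projection $q_i$ onto a separable subspace of $H'$ with $r_i=r_i(1\otimes q_i)$. Choose a partial isometry $v_i$, not necessarily equivariant, with $v_i^*v_i=q_i$ and range in $H$. The multiplier $v:=(1\otimes v_i)_i$ satisfies $r=rv^*pv$. Hence $pRp$ is full, and Lemma~\ref{lem:morita} applies.
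\end{proof}

A family of homotopies defines a homotopy of products only if it is equicontinuous. The next proposition shows that $t$ does not notice the difference. It rests on Higson's theorem \cite[Thm.~3.2.2]{Hig}: a functor from $C^*$-algebras to abelian groups which is split exact and inverts the corner inclusions $D\to D\otimes\K$ is homotopy invariant.

\begin{prop}\label{prop:htpy}
The functor $D\mapsto t(\Pi(B\otimes D))$, defined on $C^*$-algebras with trivial action, inverts homotopy equivalences. In particular:
\begin{enumerate}
\item We have $t(\Pi(B\otimes D))\simeq0$ if $D$ is contractible.
\item The evaluations $\ev_0,\ev_1\colon\Pi(B\otimes C([0,1]))\to\Pi(B)$ induce equivalent morphisms in $\T$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a separable $G$-algebra $A$ and consider $F(D):=\T_0(A,\Pi(B\otimes D))$. Minimal tensor products, products and $\T_0(A,-)$ preserve split exact sequences, so $F$ is split exact. By Lemma~\ref{lem:stab} for the family $B\otimes D$, the functor $F$ inverts the corner inclusion $D\to D\otimes\K$. Higson's theorem shows that $F$ is homotopy invariant. Since $A$ is arbitrary, the first assertion follows. For the last one, note that both evaluations are left inverse to the equivalence induced by $\C\to C([0,1])$.
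\end{proof}

For a $G$-algebra $D$ there is a natural homomorphism
\[
\kappa_D\colon\Pi(B)\otimes D\to\Pi(B\otimes D)\,,\qquad (b_i)_i\otimes d\mapsto(b_i\otimes d)_i\,.
\]

\begin{lem}\label{lem:kappa}
The homomorphism $\kappa_W$ is a $t$-equivalence.
\end{lem}

\begin{proof}
The map $\kappa_\C$ is an isomorphism. Let $H$ be a non-zero $G$-Hilbert space. By Lemmas~\ref{lem:morita} and~\ref{lem:stab}, the domain and the target of $\kappa$ both turn the inclusions $\C\to K(\C\oplus H)\leftarrow K(H)$ into $t$-equivalences. So $\kappa_{\K_G}$ is a $t$-equivalence.

The domain and the target of $\kappa$ both send
\[
0\to C_0((0,1))\to C_0((0,1])\to\C\to0
\]
to an exact sequence with admissible quotient map. In both sequences $t$ annihilates the middle term, for the target by Proposition~\ref{prop:htpy}. So $\kappa_{C_0(\R)}$ is a $t$-equivalence.

The functor $t(-\otimes\K_G)$ is naturally equivalent to $t$. The factorization
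\[
\Pi(B)\otimes C_0(\R)\otimes\K_G\to\Pi(B\otimes C_0(\R))\otimes\K_G\to\Pi(B\otimes C_0(\R)\otimes\K_G)
\]
therefore settles the remaining case.
\end{proof}

\begin{theorem}\label{thm:alg}
For every small family $B$ of $G$-algebras the morphism
\[
t(\Pi(B))\to\prod_{i\in I}t(B_i\otimes\K)
\]
induced by the projections is an equivalence.
\end{theorem}

\begin{proof}
We put $D_i:=B_i\otimes\K\otimes W$ and $\kappa:=\kappa_W$. The functor $t(-\otimes W)$ is naturally equivalent to $t$ or to $\Omega t$. So it suffices to show that for every standard algebra $A$ the composition
\begin{equation}\label{eq:comp}
\T_0(A,\Pi(B)\otimes W)\xrightarrow{\ \kappa_*\ }\T_0\Big(A,\prod_iD_i\Big)\longrightarrow\prod_i\T_0(A,D_i)
\end{equation}
is bijective. The first map is bijective by Lemma~\ref{lem:kappa}.

We first attach a class to a family of cycles. Let $(E_i)_{i\in I}$ be a family of the form $E_i=B_i'\otimes\K$, and consider
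\[
\prod_i\fA E_i\xleftarrow{\ \prod\pi\ }\prod_i\fT E_i\xrightarrow{\ \prod\epsilon\ }\prod_iE_i\,.
\]
For $\kk^G$ the left map is the identity. For $\ee^G$ it is a surjection with kernel $\Pi(B'\otimes C_0([0,\infty)))$, which $t$ annihilates by Proposition~\ref{prop:htpy}. In both cases it is a $t$-equivalence. Any family of cycles $\varphi_i$ from $A$ to $E_i$ defines a homomorphism $(\varphi_i)_i\colon A\to\prod_i\fA E_i$. We set
\[
\langle(\varphi_i)_i\rangle_I:=t\Big(\prod\epsilon\Big)\circ t\Big(\prod\pi\Big)^{-1}\circ t((\varphi_i)_i)\in\T_0\Big(A,\prod_iE_i\Big)\,.
\]
The naturality of $\pi$ and $\epsilon$ gives three rules.
\begin{enumerate}
\item[(a)] The $j$-th component of $\langle(\varphi_i)_i\rangle_I$ is $\langle\varphi_j\rangle$.
\item[(b)] For homomorphisms $f_i\colon E_i\to E_i'$ between two such families we have
\[
\Big(\prod f_i\Big)_*\langle(\varphi_i)_i\rangle_I=\langle(\fA(f_i)\varphi_i)_i\rangle_I\,.
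\]
\item[(c)] For a homomorphism $\mu=(\mu_i)_i\colon R\to\prod_iE_i$ and a cycle $\psi$ from $A$ to $R$ we have $\mu_*\langle\psi\rangle=\langle(\fA(\mu_i)\psi)_i\rangle_I$.
\end{enumerate}

\textbf{Surjectivity of \eqref{eq:comp}.}
Let $x_i\in\T_0(A,D_i)$ for all $i$. By Proposition~\ref{prop:cycles} we can write $x_i=\langle\varphi_i\rangle$. By (a), the class $\kappa_*^{-1}\langle(\varphi_i)_i\rangle_I$ is a preimage of $(x_i)_i$.

\textbf{Injectivity of \eqref{eq:comp}.}
Let $x$ be in the kernel. By Proposition~\ref{prop:cycles} we have $x=\langle\psi\rangle$ for a cycle $\psi$ from $A$ to $\Pi(B)\otimes W$. Put $\psi_i:=\fA(\kappa_i)\psi$, where $\kappa_i$ is the $i$-th component of $\kappa$. Then $\langle\psi_i\rangle=0$ for all $i$. By the same proposition there are cycles $\Psi_i$ from $A$ to $C([0,1])\otimes D_i$ with $\fA(\ev_0)\Psi_i=0$ and $\fA(\ev_1)\Psi_i=\psi_i$. No uniformity in $i$ is required. We get
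\[
\kappa_*x=\langle(\psi_i)_i\rangle_I=\ev_{1,*}\langle(\Psi_i)_i\rangle_I=\ev_{0,*}\langle(\Psi_i)_i\rangle_I=\langle(0)_i\rangle_I=0\,.
\]
Here the first equality is (c), the second and fourth are (b), and the third is Proposition~\ref{prop:htpy} for the family $B\otimes W$. Hence $x=0$.
\end{proof}

\section{Products of $C^*$-categories}\label{sec:cat}

In this section we prove Theorem~\ref{thm:main}. The idea is to embed the algebra of a product category as a full hereditary subalgebra into a stabilized product.

Our $C^*$-categories are small and possibly non-unital, and group actions on them are strict. We use the multiplier category $\bM\bC$ and two $C^*$-algebras associated with $\bC$; see \cite[Secs.~3, 10, 14]{BE} and \cite{Joa,Bun}.

The functor $A^f$ is left adjoint to the inclusion of $C^*$-algebras into $C^*$-categories. As in \cite{BEL} one defines
\[
t(\bC):=t(A^f(\bC))\,.
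\]
The algebra $A(\bC)$ is the maximal completion of $\bigoplus_{c,c'}\Hom_\bC(c,c')$, in which the product of non-composable morphisms is zero. A morphism $f\colon c\to c'$ gives an element $f[c',c]$. This defines a functor $\rho\colon\bC\to A(\bC)$, which is isometric on morphism spaces, and hence a homomorphism $\alpha\colon A^f(\bC)\to A(\bC)$. A morphism $u\colon c\to c'$ in $\bM\bC$ gives a multiplier $u[c',c]$ of $A(\bC)$. For a finite set $F$ of objects we put
\[
p_F:=\sum_{c\in F}1_c[c,c]\,,\qquad A(F):=p_FA(\bC)p_F=\bigoplus_{c,c'\in F}\Hom_\bC(c,c')\,.
\]
The union of the subalgebras $A(F)$ is dense in $A(\bC)$.

We will use the following rotation, which goes back to Joachim \cite[Prop.~3.8]{Joa}. Let $\bC$ be a $C^*$-category with $G$-action. Put $H:=\ell^2(\Ob(\bC))\oplus\ell^2$, with $G$ acting trivially on the second summand, and fix a unit vector $\delta_0$ in this summand. For an object $c$, a morphism $f\colon c\to c'$ and $s\in[0,\pi/2]$ we set
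\begin{equation}\label{eq:rot}
\xi_c(s):=\cos(s)\,\delta_c+\sin(s)\,\delta_0\,,\qquad\Theta_s(f):=\theta_{\xi_{c'}(s),\xi_c(s)}\in K(H)\,,
\end{equation}
where $\theta_{\xi,\eta}:=\xi\langle\eta,-\rangle$. If $\varphi\colon\bC\to R$ is an equivariant functor to a $G$-algebra, then $\varphi_s(f):=\varphi(f)\otimes\Theta_s(f)$ is a homotopy of equivariant functors $\bC\to R\otimes K(H)$. It induces a homotopy of homomorphisms on $A^f(\bC)$. The functor $\varphi_0$ annihilates products of non-composable morphisms, so it factors over $A(\bC)$. The functor $\varphi_{\pi/2}$ is $\varphi$ followed by a corner inclusion.

The next lemma is known \cite{Joa,BEL}. We include the short argument.

\begin{lem}\label{lem:alpha}
The homomorphism $\alpha\colon A^f(\bC)\to A(\bC)$ is a $t$-equivalence.
\end{lem}

\begin{proof}
For the unit $\varphi\colon\bC\to A^f(\bC)$, the functor $\varphi_0$ gives a homomorphism $\beta\colon A(\bC)\to A^f(\bC)\otimes K(H)$ such that $\beta\alpha$ is homotopic to a corner inclusion. For $\varphi=\rho$ every $\varphi_s$ factors over $A(\bC)$, so $(\alpha\otimes\id)\beta$ is homotopic to a corner inclusion as well. Thus $t(\beta)$ has a left and a right inverse. It is an equivalence, and hence so is $t(\alpha)$.
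\end{proof}

\begin{defn}
A $C^*$-category $\bC$ is weakly additive if it is non-empty and for any two objects $c_0,c_1$ there are an object $c$ and isometries $u_j\colon c_j\to c$ in $\bM\bC$ with $u_0^*u_1=0$.
\end{defn}

By induction, any finite family of objects then admits mutually orthogonal multiplier isometries into one object. The definition does not refer to a group action.

\begin{ex}
If $\bM\bC$ is additive, then $\bC$ is weakly additive. This covers the additive unital $C^*$-categories. A $C^*$-algebra is weakly additive if and only if its multiplier algebra contains two isometries with orthogonal ranges. This covers stable algebras and unital purely infinite simple algebras.
\end{ex}

Let $(\bC_i)_{i\in I}$ be a small family of $C^*$-categories with $G$-action. The objects of $\prod_i\bC_i$ are the families of objects, and its morphisms are the bounded families of morphisms.

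\begin{theorem}\label{thm:main}
If every $\bC_i$ is weakly additive, then the morphism
\[
t\Big(\prod_{i\in I}\bC_i\Big)\to\prod_{i\in I}t(\bC_i)
\]
induced by the projections is an equivalence.
\end{theorem}

\begin{proof}
We put $\bC:=\prod_i\bC_i$, take $H$ and $\Theta_s$ for this category as in \eqref{eq:rot}, and set
\[
R:=\prod_{i\in I}\big(A(\bC_i)\otimes K(H)\big)\,.
\]
For a morphism $f=(f_i)_i\colon(c_i)_i\to(c_i')_i$ in $\bC$ we define
\[
\Phi_s(f):=\big(f_i[c_i',c_i]\otimes\Theta_s(f)\big)_i\in R\,.
\]
This is norm continuous in $s$, since $\Theta_s(f)$ does not depend on $i$. So we get a homotopy of homomorphisms $\Phi_s\colon A^f(\bC)\to R$. We have $\Phi_0=\Psi\circ\alpha$ for a homomorphism $\Psi\colon A(\bC)\to R$.

\textbf{$\Psi$ is an isomorphism onto a hereditary subalgebra.}
For an object $c=(c_i)_i$ of $\bC$ consider the projection
\[
P_c:=\big(1_{c_i}[c_i,c_i]\otimes\theta_{\delta_c,\delta_c}\big)_i\in M(R)\,.
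\]
These projections are mutually orthogonal. The space $P_{c'}RP_c$ consists of the elements $(f_i[c_i',c_i]\otimes\theta_{\delta_{c'},\delta_c})_i$ for all bounded families of morphisms $f_i\colon c_i\to c_i'$. So $\Psi$ maps $\Hom_\bC(c,c')$ bijectively onto it. For a finite set $F$ of objects and $P_F:=\sum_{c\in F}P_c$, it follows that $\Psi$ maps $A(F)$ isomorphically onto $P_FRP_F$. Hence $\Psi$ is isometric. Its image is the closure of $\bigcup_FP_FRP_F$, which is hereditary.

\textbf{The image of $\Psi$ is full.}
Let $r=(r_i)_i$ be in $R$ and $\varepsilon>0$. For every $i$ choose a finite set $F_i$ of objects of $\bC_i$ and a finite orthonormal set $N_i$ in $H$ such that
\[
\|r_i-r_iq_i\|\le\varepsilon\qquad\text{for}\qquad q_i:=p_{F_i}\otimes\sum_{\eta\in N_i}\theta_{\eta,\eta}\,.
\]
Since $\bC_i$ is weakly additive, there are an object $c_i$ and mutually orthogonal multiplier isometries $u_{d,\eta}\colon d\to c_i$, indexed by $(d,\eta)\in F_i\times N_i$. Let $c:=(c_i)_i$ and
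\[
v_i:=\sum_{(d,\eta)\in F_i\times N_i}u_{d,\eta}[c_i,d]\otimes\theta_{\delta_c,\eta}\,.
\]
Then $v_i^*v_i=q_i$. So $v:=(v_i)_i$ is a multiplier of $R$, and it satisfies $P_cv=v$. The element $rv^*P_cv=(r_iq_i)_i$ lies in the ideal generated by $P_cRP_c$ and has distance at most $\varepsilon$ from $r$.

\textbf{Conclusion.}
By Lemmas~\ref{lem:morita} and~\ref{lem:alpha}, $\Phi_0$ is a $t$-equivalence, and hence so is $\Phi_{\pi/2}$. The $i$-th component of $\Phi_{\pi/2}$ is the composition
\[
A^f(\bC)\to A^f(\bC_i)\xrightarrow{\ \alpha\ }A(\bC_i)\to A(\bC_i)\otimes K(H)\,,
\]
whose last two maps are $t$-equivalences. The morphism in the theorem is therefore equivalent to $t(R)\to\prod_it(A(\bC_i)\otimes K(H))$. By Lemmas~\ref{lem:stab} and~\ref{lem:morita} we may replace $H$ by its subspace $\ell^2$ on both sides. Then Theorem~\ref{thm:alg} applies.
\end{proof}

\begin{rem}
In \cite{BD26} the target of the $KK$-theory functor is formed from the separable $KK$-category by adding $\aleph_1$-filtered colimits, whereas \cite{BEL} adds all filtered colimits. The groups $\T_*(A,B)$ for separable $A$ are the same in both versions. So Theorem~\ref{thm:main} holds for either convention.
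\end{rem}

\section{Limits of towers}\label{sec:tower}

We now deduce from the product theorem that $t$ preserves countable inverse limits. For the representable $K$-theory of $\sigma$-$C^*$-algebras a Milnor sequence was proved by Phillips \cite{Phi}. In the theorem below the limit is formed in $C^*$-algebras, so it contains only bounded elements. The Milnor sequences of Willett--Yu \cite{WY} and Carri\'on \cite{Car} are different, since they come from approximating the first variable.

Let $B_0\leftarrow B_1\leftarrow\cdots$ be a tower of $G$-algebras. Let $L:=\lim_n(B_n\otimes\K)$ be the $G$-algebra of bounded compatible sequences.

\begin{theorem}\label{thm:tower}
If the structure maps are admissible surjections, then
\[
t(L)\to\lim_nt(B_n\otimes\K)
\]
is an equivalence. In particular, for every separable $G$-algebra $A$ there is an exact sequence
\[
0\to{\lim_n}^1\,\T_{*+1}(A,B_n)\to\T_*(A,L)\to\lim_n\T_*(A,B_n)\to0\,.
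\]
\end{theorem}

\begin{proof}
The projections $L\to B_n\otimes\K$ are admissible surjections. For $\ee^G$ one lifts successively without increasing the norm, and for $\kk^G$ one composes the sections. Let $J_n$ be the kernel. We get a tower of fibre sequences $t(J_n)\to t(L)\to t(B_n\otimes\K)$, and we must show that $\lim_nt(J_n)\simeq0$.

The algebra $B(\ell^2)$ acts by invariant multipliers on $L$, hence on the ideals $J_n$ and on $P:=\prod_nJ_n$. So the $J_n$ are weakly additive, and $t(P)\simeq\prod_nt(J_n)$ by Theorem~\ref{thm:main}. Define $S\colon P\to P$ by $S(a)_n:=a_{n+1}$. Then $\lim_nt(J_n)$ is the fibre of $\id-t(S)$.

Choose isometries $s_0,s_1,\dots$ of $\ell^2$ whose ranges are mutually orthogonal and span $\ell^2$. Let $w$ be the isometry with $ws_k=s_{k+1}$ for all $k$, so that $s_0^*w=0$. We define $\sigma\colon P\to P$ by
\[
\sigma(a)_n:=\sum_{k\ge0}s_ka_{n+k}s_k^*\,.
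\]
The sum is formed in each $B_m\otimes\K$ separately. There the terms with $n+k\ge m$ vanish, so it is a finite orthogonal sum of norm at most $\|a\|$, and it is zero for $m\le n$. Thus $\sigma(a)_n$ lies in $J_n$, and $\sigma$ is a homomorphism. We have
\[
\sigma S=S\sigma\,,\qquad\sigma(a)=s_0as_0^*+w\,\sigma(S(a))\,w^*\,.
\]
Lemma~\ref{lem:sum} gives $t(\sigma)\simeq\id+t(\sigma)t(S)$. So $t(\sigma)$ is inverse to $\id-t(S)$, and the fibre of the latter vanishes.
\end{proof}

\section{Homological functors which preserve products}\label{sec:hom}

The main result of this section is Theorem~\ref{thm:class}. We begin with functors defined on $\T$.

Let $F\colon\T\to\Sp$ be a colimit-preserving functor.

\begin{prop}\label{prop:corep}
Assume that $F$ preserves the product of every small family $(t(B_i))_{i\in I}$ with all $B_i$ separable. Then $F\simeq\map_\T(t(P),-)$ for a separable $G$-algebra $P$ such that $t(P)$ is compact.
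\end{prop}

\begin{proof}
We use that products of spectra distribute over filtered colimits, as can be checked on homotopy groups. This is the axiom (AB6), whose use for stable $\infty$-categories is developed in \cite{Efi}.

Let $(X_i)_{i\in I}$ be any small family in $\T$. Write $X_i\simeq\colim_{j\in J_i}X_{i,j}$ with $J_i$ being $\lambda$-filtered and all $X_{i,j}$ being $\lambda$-compact. The category $J:=\prod_iJ_i$ is $\lambda$-filtered. The morphism
\[
\colim_{(j_i)_i\in J}\ \prod_iX_{i,j_i}\to\prod_iX_i
\]
is an equivalence, as we see by mapping $\lambda$-compact objects into it and using distributivity. Using the assumption and distributivity again we get
\[
F\Big(\prod_iX_i\Big)\simeq\colim_{J}F\Big(\prod_iX_{i,j_i}\Big)\simeq\colim_J\prod_iF(X_{i,j_i})\simeq\prod_iF(X_i)\,.
\]
So the exact functor $F$ preserves all products, hence all limits. By \cite[Cor.~5.5.2.9]{Lur} it has a left adjoint, whose value on the sphere spectrum corepresents $F$. This object is compact since $F$ preserves colimits. In particular it is $\lambda$-compact, and so of the form $t(P)$ with $P$ separable.
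\end{proof}

Let now $F$ be a spectrum-valued functor on $G$-algebras with the following properties. It is s-finitary, it annihilates the zero algebra, and it sends exact sequences with an equivariant completely positive contractive section to fibre sequences. It also inverts $B\otimes K(H)\to B\otimes K(H')$ for all inclusions $0\ne H\subseteq H'$ of separable $G$-Hilbert spaces.

\begin{cor}\label{cor:KK}
We have $F\simeq\map_{\KK^G}(\kk^G(P),\kk^G(-))$ for some separable $G$-algebra $P$ if and only if $F(\Pi(B))\to\prod_iF(B_i\otimes\K)$ is an equivalence for every small family $B$.
\end{cor}

\begin{proof}
By the universal property of $\kk^G$ \cite[Sec.~1]{BEL}, the functor $F$ is the composition of $\kk^G$ with a colimit-preserving functor. Now apply Theorem~\ref{thm:alg} and Proposition~\ref{prop:corep}.
\end{proof}

\begin{ex}\label{ex:count}
Countable families do not suffice in Corollary~\ref{cor:KK}. Let $G$ be trivial and put
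\[
F(B):=\colim_S\ \map_{\KK}(\kk(c_0(S)),\kk(B))\,,
\]
where $S$ runs over the countable subsets of $\omega_1$. This functor has the properties listed above. It preserves countable products of stable algebras, since the colimit is $\aleph_1$-filtered. The group $\pi_0F(B)$ consists of the countably supported functions $\omega_1\to K_0(B)$. So the family of delta functions $(\delta_\gamma)_{\gamma<\omega_1}$ in $\prod_{\omega_1}\pi_0F(\K)$ does not come from $\pi_0F(\prod_{\omega_1}\K)$.
\end{ex}

From now on $G$ is trivial. Let $\Hg$ be a spectrum-valued finitary homological functor on possibly non-unital $C^*$-categories \cite[Defs.~13.4 and 13.7]{BE}. This means that $\Hg$ inverts unitary equivalences, sends exact sequences to fibre sequences, and preserves filtered colimits. We assume neither Morita invariance nor homotopy invariance. By \cite[Lems.~13.9, 13.10 and 17.10]{BE}:
\begin{enumerate}
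\item $\Hg$ annihilates zero functors, i.e., functors which send all morphisms to zero.
\item $\Hg$ preserves the product of two non-empty categories.
\item $\Hg$ takes equivalent values on functors which are isomorphic by unitary multipliers.
\end{enumerate}

Let $\bC_\oplus$ be the $C^*$-category of finite, possibly empty, sequences of objects of $\bC$ and matrices of morphisms. The functor $(-)_\oplus$ preserves exact sequences and unitary equivalences. It also preserves filtered colimits, since these are given by the colimit of the object sets and the completed colimits of the morphism spaces. So $\Hg^\oplus(\bC):=\Hg(\bC_\oplus)$ is again a finitary homological functor. For additive unital $\bC$ the natural functor $\bC\to\bC_\oplus$ is a unitary equivalence, and thus $\Hg(\bC)\simeq\Hg^\oplus(\bC)$.

\begin{lem}\label{lem:rho}
The functor $\Hg^\oplus$ inverts $\rho\colon\bC\to A(\bC)$.
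\end{lem}

\begin{proof}
Concatenation $\oplus\colon\bD_\oplus\times\bD_\oplus\to\bD_\oplus$ restricts to the identity along $d\mapsto(d,\emptyset)$ and along $d\mapsto(\emptyset,d)$. By the first two properties above it induces the addition on $\Hg(\bD_\oplus)$. Hence $\Hg(\id\oplus z)\simeq\id$ for every zero endofunctor $z$ of $\bD_\oplus$.

If $\bC$ is empty, both sides vanish. Otherwise $\rho$ is the filtered colimit of the corresponding functors for the full subcategories on finite non-empty sets of objects. So we may assume that $\Ob(\bC)=\{c_1,\dots,c_m\}$. Put $B:=A(\bC)$. Let $j\colon B_\oplus\to\bC_\oplus$ send the sequence of length $r$ to the $r$-fold concatenation of $(c_1,\dots,c_m)$, reading elements of $B$ as matrices of morphisms.

The functor $j\rho_\oplus$ replaces each entry $c_k$ of an object by $(c_1,\dots,c_m)$. It places a morphism $c_k\to c_l$ at position $(l,k)$ of a matrix which is otherwise zero. Moving the original entries to the front gives a unitary multiplier isomorphism $j\rho_\oplus\cong\id\oplus z$ with a zero functor $z$.

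The functor $\rho_\oplus j$ sends $b$ in $B$ to the $m\times m$-matrix $(p_lbp_k)_{l,k}$, where $p_k:=1_{c_k}[c_k,c_k]$. Choose permutation matrices $\tau_k$ taking the first basis vector to the $k$-th. Then $U:=\sum_kp_k\otimes\tau_k$ is a unitary in $M_m(M(B))$, and
\[
(p_lbp_k)_{l,k}=U\,\mathrm{diag}(b,0,\dots,0)\,U^*\,.
\]
Applying $U$ to each entry and reordering gives $\rho_\oplus j\cong\id\oplus z'$ with a zero functor $z'$. So $\Hg(j)$ is inverse to $\Hg(\rho_\oplus)$.
\end{proof}

\begin{prop}\label{prop:factor}
There are a colimit-preserving functor $F\colon\EE\to\Sp$ and an equivalence $\Hg^\oplus(\bC)\simeq F(\ee(\bC))$ which is natural in $\bC$.
\end{prop}

\begin{proof}
Let $B$ be a $C^*$-algebra, and let $\bC$ be the category with $n$ objects all of whose morphism spaces are $B$. The inclusion $B\to\bC$ of the first object is a unitary equivalence, and its composition with $\rho$ is the corner inclusion $B\to M_n(B)$. By Lemma~\ref{lem:rho}, $\Hg^\oplus$ inverts this inclusion. Passing to the colimit, it inverts $B\to B\otimes\K$.

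The restriction of $\Hg^\oplus$ to $C^*$-algebras is exact and preserves filtered colimits, hence also direct sums. By Higson's theorem, applied to its homotopy groups, it is homotopy invariant. The universal property of $\ee$ \cite[Cor.~5.8]{BD26} states that a functor with these properties has the form $F\circ\ee$ with $F$ preserving colimits.

By Lemma~\ref{lem:alpha}, $\Hg^\oplus$ therefore inverts $\alpha$. Since $\rho$ is the composition of the unit $\bC\to A^f(\bC)$ with $\alpha$, it also inverts this unit. We obtain natural equivalences $\Hg^\oplus(\bC)\simeq\Hg^\oplus(A^f(\bC))\simeq F(\ee(\bC))$.
\end{proof}

\begin{theorem}\label{thm:class}
For a spectrum-valued finitary homological functor $\Hg$ the following assertions are equivalent:
\begin{enumerate}
\item $\Hg$ preserves the product of every small family of additive unital $C^*$-categories.
\item There are a separable $C^*$-algebra $P$ such that $\ee(P)$ is compact in $\EE$, and an equivalence
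\[
\Hg(\bC)\simeq\map_\EE(\ee(P),\ee(\bC))
\]
which is natural in the additive unital $C^*$-category $\bC$.
\end{enumerate}
\end{theorem}

\begin{proof}
A product of additive unital categories is additive and unital. So the second assertion implies the first by Theorem~\ref{thm:main}.

Assume the first assertion and take $F$ from Proposition~\ref{prop:factor}. Then $\Hg\simeq F\circ\ee$ on additive unital categories. Let $(B_i)_{i\in I}$ be a small family of separable $C^*$-algebras, and put $\bC_i:=(B_i^+)_\oplus$, where $B_i^+$ is the unitalization. By Theorem~\ref{thm:main} and the assumption we have equivalences
\[
F\Big(\prod_i\ee(\bC_i)\Big)\simeq F\Big(\ee\Big(\prod_i\bC_i\Big)\Big)\simeq\Hg\Big(\prod_i\bC_i\Big)\simeq\prod_i\Hg(\bC_i)\simeq\prod_iF(\ee(\bC_i))\,,
\]
compatible with the projections. The algebra $B_i^+$ is a full corner of $A(\bC_i)$, so $\ee(\bC_i)\simeq\ee(B_i^+)$. By split exactness $\ee(B_i)$ is a retract of this object. Hence $F$ preserves the product of the family $(\ee(B_i))_{i\in I}$. Proposition~\ref{prop:corep} now gives the second assertion.
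\end{proof}

\begin{rem}\label{rem:open}
Topological $K$-theory is the case $P=\C$. The objects of the thick subcategory generated by $\ee(\C)$ give $K$-theory with coefficients in the finite $KU$-modules. One would like to know whether these are the only functors in Theorem~\ref{thm:class}. This would follow if every compact object of $\EE$ belonged to that thick subcategory. We have been unable to prove or disprove this statement. None of the results above depends on it.
\end{rem}

\end{document}
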